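\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Area-Minimizing Surfaces and Free Boundary MOTS]{Area-Minimizing Surfaces and the Rigidity of Free Boundary Marginally Outer Trapped Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a splitting theorem for area-minimizing marginally outer trapped surfaces (MOTS), closed or with free boundary, that saturate the area inequality coming from the dominant energy condition. The surface is not assumed to be weakly outermost, and the lower bound for the energy density may have any sign. This removes three hypotheses from the local splitting theorem of Alaee, Lesourd, and Yau. We also obtain a global splitting theorem, a version in every dimension, and a version with charge. Examples show that the remaining minimizing and boundary hypotheses cannot be dropped.
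\end{abstract}

\maketitle

\section{Introduction}
A lower bound on scalar curvature constrains the area of a minimizing surface, and the borderline case is rigid. If $R_g\geq 2a$ on a three-manifold and a closed, two-sided, locally area-minimizing surface satisfies $a|\Sigma|=2\pi\chi(\Sigma)$, then a neighborhood of $\Sigma$ is a product. This is due to Cai and Galloway \cite{CG} for $a=0$, to Bray, Brendle, and Neves \cite{BBN} for $a>0$, and to Nunes \cite{Nu} for $a<0$; see also \cite{MM}. Ambrozio \cite{Am} treated free boundary surfaces, and higher dimensions were studied in \cite{Cai,Mo,BC}. General relativity suggests looking for the same statements in initial data sets.

An \textit{initial data set} $(M^n,g,k)$, $n\geq 3$, is a Riemannian manifold, possibly with boundary, together with a symmetric two-tensor $k$. All data in this paper are $C^\infty$. The energy and momentum densities are defined by
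\begin{equation}
2\mu=R_g+(\tr k)^2-|k|^2,\qquad J=\dv\big(k-(\tr k)g\big).
\end{equation}
Let $\bar N$ be the outward unit normal of $\partial M$, let $\Pi=\nabla\bar N$ and $H_{\partial M}=\tr\Pi$, and put $\omega=k(\bar N,\cdot)|_{T\partial M}$. We consider the energy conditions
\begin{equation}\label{dec}
\mu-|J|\geq a\quad\text{on }M,\qquad\quad H_{\partial M}-|\omega|\geq b\quad\text{on }\partial M.
\end{equation}
For $b=0$ the second one is the boundary dominant energy condition of \cite{AdLM}. A hypersurface $\Sigma$ with mean curvature $H$ is a \textit{marginally outer trapped surface} (MOTS) if $\theta_+=H+\tr_\Sigma k$ vanishes. It is \textit{weakly outermost} if no homologous hypersurface outside it has $\theta_+<0$.

Galloway and Mendes \cite{GM18} proved a local splitting theorem for spherical MOTS of area $4\pi/a$ that are both outer area-minimizing and weakly outermost. Alaee, Lesourd, and Yau \cite[Theorem 6.2]{ALY} extended it to free boundary MOTS. Besides the minimizing hypotheses of \cite{Am}, they assume that $\Sigma$ is weakly outermost, that $a>0$, and that $\max_{\partial\Sigma}\Pi(N,N)=0$. Later work covers negative $a$, higher dimensions, charge, and capillary boundaries \cite{Me19,Me22,dAM,GMc,FN,Lee}, often under a convexity assumption on $k$. To our knowledge, the existing splitting theorems of this kind all rely on the outermost property. Either it is assumed, or, as in \cite{EGM,GM24}, it is deduced from a second barrier hypersurface and topological conditions. The Riemannian theorems have no such hypothesis. We show that it is not needed in initial data sets either.\\

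\noindent\textbf{1. Local splitting without the outermost hypothesis.} Let $n=3$, and let \eqref{dec} hold with constants $a\in\mathbb R$ and $b\geq0$. In Theorem \ref{main3} we prove that a locally area-minimizing free boundary MOTS satisfies
\begin{equation}\label{area}
a|\Sigma|+b|\partial\Sigma|\leq 2\pi\chi(\Sigma).
\end{equation}
If equality holds, and if either $b=0$ or $\partial\Sigma$ is locally length-minimizing, then near $\Sigma$
\begin{equation}\label{split}
g=dt^2+g_\Sigma,\qquad k=s(t)\,dt^2.
\end{equation}
Thus the three additional hypotheses of \cite{ALY} listed above can all be removed. For $k=0$ we recover the local theorems of \cite{CG,BBN,Nu,Am}. The result appears to be new for closed surfaces as well.

The boundary term in \cite{ALY} is $H_{\partial M}-\omega(N)$, which away from $\Sigma$ depends on a choice of the unit vector $N$. In \eqref{dec} we take the infimum over all choices, as in \cite{Me22}. Example \ref{exwave} shows that using only the normals of the leaves is not enough.\\

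\noindent\textbf{2. Higher dimensions, charge, and global splitting.} Theorem \ref{mainn} gives the corresponding result in every dimension, for hypersurfaces of non-positive Yamabe invariant. Corollary \ref{charge} is the charged version. In Theorem \ref{global} we show that if $\Sigma$ minimizes in its homotopy class, then a complete $M$ is covered by the product \eqref{split}.\\

\noindent\textbf{3. Sharpness.} In Section \ref{secex} we show that the splitting fails if $b<0$, if the length hypothesis is dropped when $b>0$, or if $\Sigma$ is only stable and minimizes area on one side.\\

We use the foliations by constant null expansion of \cite{G18,GM18,ALY}, the integration of the variation formula from \cite{GS}, and an absorption argument like that of \cite{MM} for $a<0$. In \cite{GM18,ALY}, the energy condition gives $\theta_+\leq0$ on the leaves and the outermost property gives the opposite inequality. Without that property, the sign of $\theta_+$ says nothing about area. Our new step is to construct one foliation for $k$ and one for $-k$, and to compare them through the vector field
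\[
Z=\frac{N_++N_-}{1+\langle N_+,N_-\rangle}
\]
formed from their normals. Its flux through a leaf of either foliation is the area of that leaf. Its flux through a surface midway between two leaves exceeds the area of that surface wherever $N_+\neq N_-$. The divergence of $Z$ contains a quadratic term with no sign, but the momentum constraint shows that the integral of this term is cubic. We thereby bound the square of the deviation from \eqref{split} by its cube, and conclude that the deviation vanishes.

\section{Variations of null mean curvatures}
Throughout, $\Sigma$ is a compact, connected, two-sided immersed hypersurface with unit normal $N$. It is \textit{free boundary}, meaning that it meets $\partial M$ exactly along $\partial\Sigma$ and does so orthogonally. We allow $\partial\Sigma=\emptyset$, in which case all boundary terms are omitted.

Extend $N$ to a vector field tangent to $\partial M$ and pull back the data by its flow. For local questions we may then assume $M=(-\zeta,\zeta)\times\Sigma$, with $\partial_t=N$ along $\Sigma=\{t=0\}$. Set $M_+=\{t\geq0\}$. A \textit{nearby hypersurface} is the graph $\Sigma[\phi]$ of a smooth function $\phi$ that is small in $C^2$. We call $\Sigma$ \textit{locally area-minimizing} if $|S|\geq|\Sigma|$ for all nearby $S$. We call $\partial\Sigma$ \textit{locally length-minimizing} if $|\partial S|\geq|\partial\Sigma|$ for all nearby $S$.

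For a hypersurface $S$ with normal $N$, write $A=\nabla N|_{TS}$, $k_S=k|_{TS}$, $P=\tr k_S$, $\chi_+=A+k_S$, and $W=k(N,\cdot)|_{TS}$. Let $\nu$ be the outward conormal and $\kappa$ the mean curvature of $\partial S$ in $S$. If $S$ is free boundary, then
\begin{equation}\label{HdM}
\nu=\bar N,\qquad H_{\partial M}=\kappa+\Pi(N,N).
\end{equation}
We allow $a$ and $b$ in \eqref{dec} to be smooth functions, and define
\[
\cQ_S(\psi)=\int_S\Big(2|\nabla\psi|^2+\big(\tfrac12R_S-a\big)\psi^2\Big)+\int_{\partial S}(\kappa-b)\psi^2,\qquad
\lambda(S)=\inf_{\|\psi\|_{L^2}=1}\cQ_S(\psi).
\]
The variation of $\theta_+$ in the direction $\varphi N$ is, in any dimension \cite{AMS}, \cite[Lemma 2.1]{ALY},
\begin{equation}\label{var}
\begin{split}
\delta_{\varphi N}\theta_+={}&-\Delta\varphi+2\langle W,\nabla\varphi\rangle+\big(\dv_SW-|W|^2\big)\varphi\\
&+\big(\tfrac12R_S-\mu-J(N)-\tfrac12|\chi_+|^2+\theta_+\tr k-\tfrac12\theta_+^2\big)\varphi.
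\end{split}
\end{equation}

Now let $u_+$ and $u_-$ be functions without critical points whose level sets are compact free boundary hypersurfaces. Put $N_\pm=\nabla u_\pm/|\nabla u_\pm|$ and
\begin{equation}\label{defB}
B_\pm X=\nabla_XN_\pm\pm\big(k(X)-k(X,N_\pm)N_\pm\big),\qquad V_\pm=B_\pm N_\pm,\qquad \Theta_\pm=\tr B_\pm.
\end{equation}
The image of $B_\pm$ is orthogonal to $N_\pm$. On a level set $S$ of $u_\pm$ we have
\[
B_\pm|_{TS}=A\pm k_S,\qquad\Theta_\pm=H\pm P,\qquad V_\pm=\nabla^S\log|\nabla u_\pm|\pm W.
\]
The quantities
\[
e_\pm=\tfrac12|B_\pm|^2+\mu-a\pm J(N_\pm),\qquad e'_\pm=H_{\partial M}-b\mp\omega(N_\pm)
\]
are non-negative under \eqref{dec}.

\begin{lemma}\label{onefol}
For a level set $S$ of $u_\pm$ and $\psi\in C^\infty(S)$,
\begin{multline*}
\int_S\psi^2\Big(N_\pm(\Theta_\pm)\mp\Theta_\pm\tr k+\tfrac12\Theta_\pm^2\Big)\\
=\cQ_S(\psi)-2\int_S\big|\nabla\psi+\tfrac12\psi V_\pm\big|^2-\int_Se_\pm\psi^2-\int_{\partial S}e'_\pm\psi^2.
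\end{multline*}
\end{lemma}
\begin{proof}
Replacing $k$ by $-k$ fixes $\mu$ and reverses $J$ and $\omega$. So it suffices to treat the upper sign, which we drop. With $\varphi=|\nabla u|^{-1}$, equation \eqref{var} becomes
\[
N(\Theta)-\Theta\tr k+\tfrac12\Theta^2=\dv_SV-|V|^2+\tfrac12R_S-\mu-J(N)-\tfrac12|\chi_+|^2.
\]
Since $N$ is tangent to $\partial M$, equation \eqref{HdM} gives
\[
\langle V,\nu\rangle=-\Pi(N,N)+\omega(N)=\kappa-H_{\partial M}+\omega(N).
\]
Multiply by $\psi^2$, integrate by parts, complete the square, and use $|B|^2=|\chi_+|^2+|V|^2$.
\end{proof}

Suppose that $N_+\neq-N_-$ everywhere. Define
\begin{gather*}
G=N_++N_-,\qquad Y=N_+-N_-,\qquad \rho=1+\langle N_+,N_-\rangle=2-\tfrac12|Y|^2,\\
Z=G/\rho,\qquad \xi=(V_+-\Theta_+N_+)-(V_--\Theta_-N_-).
\end{gather*}
Then $\langle Z,N_\pm\rangle=1$, and $Z$ is tangent to $\partial M$.

\begin{lemma}\label{twofol}
With $q(N)=\tr(\nabla N\circ\nabla N)-(\dv N)^2$, we have
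\begin{align}
\dv G&=\Theta_++\Theta_-+k(G,Y),\label{divG}\\
\rho\dv Z&=\Theta_++\Theta_-+\big\langle(B_+-B_-)Z,Y\big\rangle,\label{divZ}\\
\dv\xi&=\Ric(G,Y)+q(N_+)-q(N_-)+J(G)+\langle k,\nabla G\rangle-\tr k\,\dv G,\label{divxi}\\
\langle\xi,\bar N\rangle&=\langle\nabla_YG,\bar N\rangle+\omega(G)\qquad\text{on }\partial M.\label{bdxi}
\end{align}
\end{lemma}
\begin{proof}
Taking traces in \eqref{defB} gives $\dv N_\pm=\Theta_\pm\mp(\tr k-k(N_\pm,N_\pm))$, and hence \eqref{divG}. Differentiating $\rho$ and using \eqref{defB}, we find
\begin{align*}
X(\rho)&=\langle B_+X,N_-\rangle+\langle B_-X,N_+\rangle+\rho\,k(X,Y)\\
&=-\langle(B_+-B_-)X,Y\rangle+\rho\,k(X,Y).
\end{align*}
Since $\rho\dv Z=\dv G-Z(\rho)$, this proves \eqref{divZ}. Next, \eqref{defB} gives
\[
\xi=\big(\nabla_{N_+}N_+-(\dv N_+)N_+\big)-\big(\nabla_{N_-}N_--(\dv N_-)N_-\big)+k(G)-(\tr k)G.
\]
The Ricci identity reads $\dv(\nabla_NN-(\dv N)N)=\Ric(N,N)+q(N)$. Together with the definition of $J$, it yields \eqref{divxi}. On $\partial M$ the same expression gives
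\[
\langle\xi,\bar N\rangle=-\Pi(N_+,N_+)+\Pi(N_-,N_-)+\omega(G)=-\Pi(Y,G)+\omega(G),
\]
which is \eqref{bdxi}.
\end{proof}

\section{Estimates for Area-Minimizing MOTS}
A locally area-minimizing MOTS has $H=0$, and therefore $P=0$. We will use only this fact and the minimizing property on one side.

\begin{proposition}\label{inf}
Assume \eqref{dec} on $M_+$. Suppose that $H=P=0$ on $\Sigma$ and that $|S|\geq|\Sigma|$ for all nearby $S\subset M_+$. Then $\lambda(\Sigma)\geq0$. If $\lambda(\Sigma)=0$, then
\begin{enumerate}
\item $A=k_\Sigma=0$, $W=0$, $J=0$, and $\frac12R_\Sigma=\mu=a$ on $\Sigma$;
\item $\omega=0$, $\Pi(N,N)=0$, and $\kappa=H_{\partial M}=b$ on $\partial\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\psi>0$ be the normalized first eigenfunction of $\cQ_\Sigma$. The graphs $\Sigma[t\psi]$, $t\geq0$, lie in $M_+$, and $H=0$. So the second variation of area gives
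\[
\int_\Sigma\Big(|\nabla\psi|^2-\big(\Ric(N,N)+|A|^2\big)\psi^2\Big)-\int_{\partial\Sigma}\Pi(N,N)\psi^2\geq0.
\]
Because $P=0$, we have $\frac12R_g=\mu+\frac12|k_\Sigma|^2+|W|^2$ on $\Sigma$. The Gauss equation and \eqref{HdM} then give
\[
\lambda(\Sigma)\geq\int_\Sigma|\nabla\psi|^2+\int_\Sigma\Big(\mu-a+\tfrac12|A|^2+\tfrac12|k_\Sigma|^2+|W|^2\Big)\psi^2+\int_{\partial\Sigma}(H_{\partial M}-b)\psi^2.
\]
Every term on the right is non-negative. If $\lambda(\Sigma)=0$, all of them vanish, and \eqref{dec} forces $J=0$ and $\omega=0$. Since $\psi$ is then constant, its eigenvalue equation gives $R_\Sigma=2a$ and $\kappa=b$. Finally, $\Pi(N,N)=0$ by \eqref{HdM}.
\end{proof}

The next lemma is the standard construction of \cite{Am,G18,ALY}, applied twice.

\begin{lemma}\label{fol}
In the case $\lambda(\Sigma)=0$ of Proposition \ref{inf}, for each sign there is a smooth foliation near $\Sigma$ by free boundary graphs $\Sigma[t+\phi_\pm(t)]$ on which $H\pm P$ equals a constant $c_\pm(t)$. The functions $\phi_\pm$ and $c_\pm$, and their first derivatives in $t$, vanish at $t=0$.
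\end{lemma}
\begin{proof}
For $\phi\in C^{2,\alpha}(\Sigma)$ with mean zero and $t,c\in\mathbb R$, evaluate
\[
\Psi(t,\phi,c)=\big(H\pm P-c,\ \langle N,\bar N\rangle\big)\in C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma)
\]
on $\Sigma[t+\phi]$. Under a normal variation with speed $\varphi$, the variation of $\langle N,\bar N\rangle$ is $-\partial_\nu\varphi+\Pi(N,N)\varphi$ \cite[Proposition 17]{Am}. By \eqref{var} and Proposition \ref{inf}, the differential of $\Psi$ at the origin is therefore
\[
(\dot t,\dot\phi,\dot c)\mapsto(-\Delta\dot\phi-\dot c,\,-\partial_\nu\dot\phi).
\]
This is an isomorphism in $(\dot\phi,\dot c)$ and does not involve $\dot t$. The implicit function theorem and elliptic regularity give the lemma.
\end{proof}

\section{Rigidity of Free Boundary MOTS}
\subsection{The Splitting Theorems}
\begin{definition}
The data \emph{split along} $\Sigma$ if the normal exponential map is defined on some $(-\delta,\delta)\times\Sigma$, the preimage of $\partial M$ is $(-\delta,\delta)\times\partial\Sigma$, and $(g,k)$ pulls back to \eqref{split} for a smooth function $s$. Splitting \emph{in} $M_+$ is defined in the same way with $[0,\delta)$.
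\end{definition}
On such a product $J=0$, $\omega=0$, $2\mu=R_\Sigma$, and $H_{\partial M}=\kappa$. Every slice has $\chi_+=A=0$.

\begin{theorem}\label{main3}
Let $(M^3,g,k)$ satisfy \eqref{dec} with constants $a\in\mathbb R$ and $b\geq0$. Let $\Sigma$ be a locally area-minimizing free boundary MOTS. Then \eqref{area} holds. Suppose that equality holds and that
\begin{enumerate}
\item[(i)] $\partial\Sigma$ is locally length-minimizing, or
\item[(ii)] $b=0$.
\end{enumerate}
Then the data split along $\Sigma$, the Gauss curvature of $\Sigma$ is $a$, and the geodesic curvature of $\partial\Sigma$ is $b$.
\end{theorem}

For $d=n-1\geq3$, the Yamabe invariant $\sigma(\Sigma)$ is the supremum over all metrics on $\Sigma$ of $\inf_\psi\mathcal Y(\psi)/\|\psi\|^2_{L^{2d/(d-2)}}$, where
\[
\mathcal Y(\psi)=\int_\Sigma\Big(\tfrac{4(d-1)}{d-2}|\nabla\psi|^2+R\psi^2\Big)+2\int_{\partial\Sigma}\kappa\psi^2.
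\]

\begin{theorem}\label{mainn}
Let $(M^n,g,k)$, $n\geq4$, satisfy \eqref{dec} with a constant $a$ and with $b=0$. Let $\Sigma$ be a locally area-minimizing free boundary MOTS with $\sigma(\Sigma)\leq0$. Then
\[
2a|\Sigma|^{2/(n-1)}\leq\sigma(\Sigma).
\]
If equality holds, which is automatic when $a=0$, then the data split along $\Sigma$, with $R_\Sigma=2a$ and $\kappa=0$.
\end{theorem}

Both theorems follow from a one-sided statement.

\begin{theorem}\label{general}
Let $n\geq3$, and assume \eqref{dec} on $M_+$ with smooth functions $a$ and $b$. Suppose that $H=P=0$ on $\Sigma$. Suppose also that, for some constant $C_0$ and all nearby $S\subset M_+$,
\begin{equation}\label{hyp}
|S|\geq|\Sigma|,\qquad \lambda(S)\leq C_0\big(|S|-|\Sigma|\big).
\end{equation}
Then the data split along $\Sigma$ in $M_+$, and $\mu=a$ and $H_{\partial M}=b$ on the product.
\end{theorem}

\begin{remark}
Theorems \ref{main3} and \ref{mainn} therefore hold in $M_+$ when $\Sigma$ minimizes only on that side, provided $H=0$. In the one-sided arguments of \cite{GM18,ALY}, the outermost property makes all the leaves have the same area, and this gives $H=0$. By Theorem \ref{general}, nothing more is needed from that property. Example \ref{exsds} shows that $H=0$ cannot be omitted. The theorems of \cite{Me19,dAM} assume convexity of $k$ and the outermost property in place of area minimization, so they are not formally special cases of ours.
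\end{remark}

\begin{proof}[Proof of Theorem \ref{main3}]
By Gauss--Bonnet, $\cQ_S(1)=2\pi\chi(\Sigma)-a|S|-b|\partial S|$ for nearby $S$. Proposition \ref{inf} gives \eqref{area}. In the equality case, either (i) or (ii) implies
\[
|S|\,\lambda(S)\leq\cQ_S(1)=-a(|S|-|\Sigma|)-b(|\partial S|-|\partial\Sigma|)\leq|a|\,(|S|-|\Sigma|).
\]
Thus \eqref{hyp} holds. The condition $H=P=0$ is unchanged when $N$ is reversed, so Theorem \ref{general} applies on both sides of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainn}]
Write $\sigma=\sigma(\Sigma)$. Let $\lambda_{\mathcal Y}(S)$ be the first eigenvalue of $\mathcal Y$ for the metric induced on a nearby $S$. We claim that $\lambda_{\mathcal Y}(S)\leq\sigma|S|^{-2/d}$. For $\sigma<0$ this follows from H\"older's inequality $\|\psi\|_{L^2}^2\leq|S|^{2/d}\|\psi\|_{L^{2d/(d-2)}}^2$. For $\sigma=0$, a positive eigenvalue would make $\mathcal Y$ coercive on $H^1$, and the Sobolev inequality would give $\sigma>0$.

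Since $4(d-1)/(d-2)\geq4$, we obtain
\[
2\lambda(S)+2a\leq\lambda_{\mathcal Y}(S)\leq\sigma|S|^{-2/d}.
\]
Proposition \ref{inf} now gives the inequality. In the equality case $2\lambda(S)\leq\sigma(|S|^{-2/d}-|\Sigma|^{-2/d})$, which implies \eqref{hyp}. Apply Theorem \ref{general} on both sides.
\end{proof}

For weakly outermost MOTS with $2$-convex $k$, the following rigidity statement was studied in \cite{GMc,FN}.

\begin{corollary}\label{charge}
Let $n=3$, and let $E$ be a divergence-free vector field tangent to $\partial M$. Assume \eqref{dec} with $a=\Lambda+|E|^2$ and $b=0$, where $\Lambda\in\mathbb R$. Let $\Sigma$ be a locally area-minimizing free boundary MOTS, and put $\mathfrak q=\int_\Sigma\langle E,N\rangle$. Then
\[
\Lambda|\Sigma|+\mathfrak q^2/|\Sigma|\leq2\pi\chi(\Sigma).
\]
If equality holds, the data split along $\Sigma$ and $E=\mathfrak q|\Sigma|^{-1}\partial_t$ on the product.
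\end{corollary}
\begin{proof}
The flux of $E$ through every nearby $S$ is $\mathfrak q$. By Cauchy--Schwarz,
\[
\cQ_S(1)\leq2\pi\chi(\Sigma)-\Lambda|S|-\mathfrak q^2/|S|.
\]
The inequality and the splitting follow as in Theorem \ref{main3}. On each slice of the product the Gauss curvature is $\Lambda+|E|^2$ and $\kappa=0$. By Gauss--Bonnet, the Cauchy--Schwarz inequality is then an equality, and this determines $E$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
We work in a fixed small collar of $\Sigma$ in $M_+$. The positive constants $C$, and the constants implicit in $O(\cdot)$, do not depend on the small parameters $t$ and $T$.\\

\noindent\emph{Step 1. Two foliations.} Proposition \ref{inf} and \eqref{hyp} give $\lambda(\Sigma)=0$, so Lemma \ref{fol} applies. Let $N_\pm$ be the normals of the two foliations, and let $\gamma(t)$ be an integral curve of $N_+$ starting on $\Sigma$. Label the leaves by functions $u_\pm$ with $u_\pm(\gamma(t))=t$. Write $S^\pm_t=\{u_\pm=t\}$ and use the notation of Section 2. We regard $\Theta_\pm$ both as a function on $M_+$ and as a function of $t=u_\pm$.

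Along $\Sigma$ we have $|\nabla u_\pm|=1$ and $A=0$, so $\nabla N_\pm=0$ there. By Proposition \ref{inf} and Lemma \ref{fol},
\begin{equation}\label{onSigma}
B_\pm,\ Y,\ \nabla Y,\ J,\ \Theta_\pm,\ \nabla\Theta_\pm\ \text{vanish on }\Sigma,\qquad\omega\ \text{vanishes on }\partial\Sigma.
\end{equation}

Put $\alpha_\pm(t)=|S_t^\pm|-|\Sigma|\geq0$. Apply Lemma \ref{onefol} on $S_t^\pm$, with $\psi$ the positive normalized first eigenfunction of $\cQ_{S_t^\pm}$. This function depends continuously on $t$, so $C^{-1}\leq\psi\leq C$. By \eqref{hyp} we get
\begin{equation}\label{ode}
m_\pm\Theta_\pm'=r_\pm\Theta_\pm+C_0\alpha_\pm-D_\pm,\qquad D_\pm(t)\geq C^{-1}\Big(\int_{S_t^\pm}e_\pm+\int_{\partial S_t^\pm}e_\pm'\Big)\geq0.
\end{equation}
Here $m_\pm=\int\psi^2|\nabla u_\pm|$ lies in $[C^{-1},C]$, and $r_\pm=\int\psi^2(\pm\tr k-\frac12\Theta_\pm)$ is bounded. Since $\Theta_\pm(0)=0$, an integrating factor gives
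\begin{equation}\label{theta}
\Theta_\pm(t)\leq C\int_0^t\alpha_\pm-C^{-1}\int_0^tD_\pm,\qquad|\Theta_\pm(t)|\leq C\int_0^t(\alpha_\pm+D_\pm).
\end{equation}

\noindent\emph{Step 2. Pointwise estimates.} Let $U_T=\{\min(u_+,u_-)\leq T\}$. Let $\eps=\eps(T)$ be the smallest non-negative number such that, for both signs,
\begin{equation}\label{eps}
|B_\pm|,\ \ T|\nabla B_\pm|,\ \ T^{-1}|Y|,\ \ |\nabla Y|\ \leq\ \eps,\qquad\quad |J|,\ \ |\omega|,\ \ T^{-1}|\Theta_\pm|\ \leq\ \eps^2
\end{equation}
on $U_T$. The bound for $\omega$ is taken on $U_T\cap\partial M$. By \eqref{onSigma}, $\eps=O(T^{1/2})$. We will show that $\eps=0$ for small $T$. All estimates in this step are on $U_T$.

By \eqref{defB},
\[
\nabla_XG=(B_++B_-)X+k(X,Y)N_++k(X,N_-)Y.
\]
Hence $\nabla G=O(\eps)$ and $\nabla^2G=O(\eps/T)$. Using $\nabla Y=O(\eps)$, then \eqref{defB}, and then the Ricci identity for $G$, we obtain
\begin{equation}\label{first}
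\nabla N_\pm=O(\eps),\qquad k(X)=k(X,N_\pm)N_\pm+O(\eps)|X|,\qquad\Ric(G,\cdot)=O(\eps/T).
\end{equation}

Next, set $f=u_+-u_-$. We claim that
\begin{equation}\label{lapse}
|\nabla u_\pm|=1+O(\eps),\qquad f=O(T\eps).
\end{equation}
Along its own leaves $u_\pm$ is constant, and $\log|\nabla u_\pm|$ has gradient $\nabla_{N_\pm}N_\pm=O(\eps)$. These functions have bounded gradient in $M$, and the tangent spaces of the two foliations differ by $O(|Y|)=O(T\eps)$. So along the leaves of either foliation, $\log|\nabla u_\pm|$ has gradient $O(\eps)$ and $f$ has gradient $O(T\eps)$. On $\gamma$ we have $f=0$, $|\nabla u_+|=1$, and $|\nabla u_-|\langle N_+,N_-\rangle=1$. Every point of $U_T$ lies on a leaf $S_t^\pm\subset U_T$ with $t\leq T$. This leaf has bounded diameter and contains $\gamma(t)$, which proves \eqref{lapse}.

The main point of this step is that $\xi$ is divergence-free and tangent to $\partial M$ up to second order:
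\begin{equation}\label{xi}
\xi=O(\eps),\quad\langle\xi,N_+\rangle=O(T\eps^2),\quad\dv\xi=O(\eps^2),\quad\langle\xi,\bar N\rangle=O(\eps^2).
\end{equation}
The first two estimates follow from \eqref{eps}, since $\langle V_+,N_+\rangle=0$ and $\langle V_-,N_+\rangle=\langle V_-,Y\rangle$. The last follows from \eqref{bdxi}. For the third, we go through the terms of \eqref{divxi}.
\begin{itemize}
\item The terms $\Ric(G,Y)$, $q(N_\pm)$, and $J(G)$ are $O(\eps^2)$ by \eqref{eps} and \eqref{first}.
\item Since $\nabla_XN_\pm\perp N_\pm$, \eqref{first} gives $\langle k,\nabla N_\pm\rangle=O(\eps^2)$. Thus $\langle k,\nabla G\rangle=O(\eps^2)$.
\item Since $\langle N_+,Y\rangle=\frac12|Y|^2$, \eqref{first} gives $k(G,Y)=O(T\eps^2)$. Thus $\dv G=O(T\eps^2)$ by \eqref{divG}.
\end{itemize}

Finally, $Z=N_\pm+O(T\eps)$, so $(B_+-B_-)Z=\xi+O(T\eps^2)$. Also
\[
\nabla f=|\nabla u_-|\,Y+\big(|\nabla u_+|-|\nabla u_-|\big)N_+.
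\]
Hence \eqref{lapse} and \eqref{xi} give $\langle\xi,Y\rangle=\langle\xi,\nabla f\rangle+O(T\eps^3)$. Substituting in \eqref{divZ}, we obtain
\begin{equation}\label{divZ2}
\dv Z=O(T\eps^2),\qquad \dv Z=\tfrac12(\Theta_++\Theta_-)+\tfrac12\langle\xi,\nabla f\rangle+O(T\eps^3).
\end{equation}

\noindent\emph{Step 3. The cubic estimate.} Put $\eta=T^2\eps^3$ and $w=\frac12(u_++u_-)$. For $0\leq t\leq T$, let $\Omega_t=\{w\leq t\}\subset U_T$. Let $S_t=\{w=t\}$, which is a nearby hypersurface with normal $N_w=N_++O(T\eps)$. We estimate
\[
F(t)=\int_{\Omega_t}\dv Z
\]
in three ways.

First, since $\langle Z,N_\pm\rangle=1$,
\[
\langle Z,N_w\rangle=\frac{|\nabla u_+|+|\nabla u_-|}{|\nabla u_++\nabla u_-|}
=\Big(1-\frac{|\nabla u_+||\nabla u_-|\,|Y|^2}{(|\nabla u_+|+|\nabla u_-|)^2}\Big)^{-1/2}\geq1+C^{-1}|Y|^2.
\]
Recall that $Z=N$ on $\Sigma$ and that $Z$ is tangent to $\partial M$. The divergence theorem and $|S_t|\geq|\Sigma|$ give
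\begin{equation}\label{F1}
F(t)=\int_{S_t}\langle Z,N_w\rangle-|\Sigma|\geq C^{-1}\int_{S_t}|Y|^2.
\end{equation}

Second, the divergence theorem gives $\alpha_\pm(t)=\int_{\{u_\pm\leq t\}}\dv Z$. By \eqref{lapse}, the sets $\{u_\pm\leq t\}$ and $\Omega_t$ differ by a subset of $U_T$ of volume $O(T\eps)$. By \eqref{divZ2},
\begin{equation}\label{F2}
F(t)=\alpha_\pm(t)+O(\eta).
\end{equation}

Third, $f$ vanishes on $\Sigma$, so
\[
\int_{\Omega_t}\langle\xi,\nabla f\rangle=-\int_{\Omega_t}f\dv\xi+\int_{S_t}f\langle\xi,N_w\rangle+\int_{\Omega_t\cap\partial M}f\langle\xi,\bar N\rangle.
\]
Both $\Omega_t$ and $\Omega_t\cap\partial M$ have measure $O(T)$, and $\langle\xi,N_w\rangle=O(T\eps^2)$. By \eqref{lapse} and \eqref{xi}, each of the three integrals is $O(\eta)$. In $\int_{\Omega_t}\Theta_\pm$ we may replace $\Omega_t$ by $\{u_\pm\leq t\}$, again with error $O(\eta)$. So \eqref{divZ2}, the coarea formula, and \eqref{theta} give
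\begin{equation}\label{F3}
F(t)\leq C\int_0^t(t-\tau)(\alpha_++\alpha_-)\,d\tau-C^{-1}\int_0^t(t-\tau)(D_++D_-)\,d\tau+C\eta.
\end{equation}

Let $\bar\alpha=\sup_{[0,T]}(\alpha_++\alpha_-)$. By \eqref{F2} and \eqref{F3}, $\bar\alpha\leq CT^2\bar\alpha+C\eta$. Hence $\bar\alpha\leq C\eta$ for small $T$. Returning to \eqref{F1}, \eqref{F2}, \eqref{F3}, and \eqref{theta}, we find
\begin{equation}\label{all}
\sup_{t\leq T}\int_{S_t}|Y|^2+\int_0^T(T-t)(D_++D_-)\,dt+\int_0^T\big(|\Theta_+|+|\Theta_-|\big)\,dt\leq C\eta.
\end{equation}
Since $|Y|\leq1$, the energy conditions give
\begin{align*}
e_++e_-&=\tfrac12\big(|B_+|^2+|B_-|^2\big)+2(\mu-a)+J(Y)\geq\tfrac12\big(|B_+|^2+|B_-|^2\big)+|J|,\\
e'_++e'_-&=2(H_{\partial M}-b)-\omega(Y)\geq|\omega|.
\end{align*}
Let $\vartheta=\max\{T-\max(u_+,u_-),0\}$. By \eqref{ode}, \eqref{all}, and the coarea formula,
\begin{equation}\label{cubic}
\int_{M_+}\vartheta\Big(|B_+|^2+|B_-|^2+\frac{|Y|^2}{T^2}+|J|+\frac{|\Theta_+|+|\Theta_-|}{T}\Big)+\int_{M_+\cap\partial M}\vartheta\,|\omega|\leq CT^2\eps^3.
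\end{equation}

\noindent\emph{Step 4. The vanishing of $\eps$.} For a smooth tensor field $\Xi$, let $o(\Xi)\in\{0,1,\dots,\infty\}$ be its order of vanishing along $\Sigma$. This is the least $j$ such that $\partial_t^j\Xi$ is not identically zero at $t=0$. For $\omega$ we use $\partial\Sigma$ in place of $\Sigma$. Set
\[
\beta=\min\Big\{o(B_\pm),\ o(Y)-1,\ \tfrac12o(J),\ \tfrac12o(\omega),\ \tfrac12\big(o(\Theta_\pm)-1\big)\Big\}.
\]
By \eqref{onSigma}, $\beta\geq\frac12$.

Suppose that $\beta<\infty$. Then $\eps\leq CT^\beta$. A field $\Xi$ realizing the minimum satisfies $|\Xi|\geq C^{-1}t^{o(\Xi)}$ for small $t$, over some nonempty open subset of $\Sigma$ (or of $\partial\Sigma$). Since $u_\pm=t+O(t^2)$, we have $\vartheta\geq T/4$ where $T/4\leq t\leq T/2$. So the left side of \eqref{cubic} is at least $C^{-1}T^{2+2\beta}$, while the right side is at most $CT^{2+3\beta}$. This is impossible as $T\to0$.

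Hence $\beta=\infty$, and $\eps=O(T^j)$ for every $j$. Suppose that $\eps>0$ for some small $T$, and put $r=\eps^{1/(2n+6)}$. If $T$ is small enough, then $3r\leq T$, and $|f|\leq r$ on $U_T$ by \eqref{lapse}. Cover the collar by finitely many convex product charts with last coordinate $u_+$. Each $z\in U_T$ satisfies $u_+(z)\leq T+r$. So, in one of these charts, $z$ lies within distance $Cr$ of a cube $K$ of side $r$ contained in $\{0\leq u_+\leq T-2r\}$. On $K$ we have $\vartheta\geq r$. By \eqref{cubic} and Cauchy--Schwarz,
\[
r^{-n}\int_K\big(|B_\pm|+|Y|\big)\leq Cr^{-(n+1)/2}\eps^{3/2},\qquad r^{-n}\int_K\big(|J|+|\Theta_\pm|\big)\leq Cr^{-n-1}\eps^3.
\]
The second bound also holds for the average of $|\omega|$ over a corresponding cube in $\partial M$.

The fields in question do not depend on $T$, and they are smooth on the fixed collar. Lemma \ref{interp} therefore bounds each of them at $z$, together with $r$ times its gradient, by $C_j$ times its average plus $C_jr^j$. Since $T^{-1}\leq r^{-1}$, the definition \eqref{eps} gives
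\[
\eps^2\leq C_j\big(r^{-n-3}\eps^3+r^{j-2}\big).
\]
Taking $j=5n+17$ yields $\eps^2\leq C\eps^{5/2}$. Since $\eps\to0$ as $T\to0$, this is a contradiction for small $T$. Thus $\eps(T)=0$ for all small $T$.\\

\noindent\emph{Step 5. The product structure.} On $U_T$ we now have $N_+=N_-=:N$, $B_\pm=0$, and $J=0$. Adding and subtracting the two equations \eqref{defB} gives $\nabla N=0$ and $k=s\,N^\flat\otimes N^\flat$ for a function $s$. The parallel unit field $N$ is normal to $\Sigma$ and tangent to $\partial M$. Its flow identifies $U_T$ with $([0,T]\times\Sigma,\,dt^2+g_\Sigma)$. There $J=-d_\Sigma s$, so $s=s(t)$. Finally $\alpha_+=\Theta_+=0$, so \eqref{ode} gives $D_+=0$. Hence $e_+=e'_+=0$, that is, $\mu=a$ and $H_{\partial M}=b$. \qed

\section{Global Results}
The local theorems require no barrier, so they can be iterated by the continuation argument of \cite{BBN,Am}.

\begin{theorem}\label{global}
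In the equality case of Theorem \ref{main3} or Theorem \ref{mainn}, let $M$ be connected and complete, and assume $\partial\Sigma\neq\emptyset$ if $\partial M\neq\emptyset$. Suppose that $\Sigma$ has least area among the immersions homotopic to it as maps $(\Sigma,\partial\Sigma)\to(M,\partial M)$. If $b>0$, suppose that it also has least boundary length in this class. Then the normal exponential map is a Riemannian covering
\[
\Phi:(\mathbb R\times\Sigma,\,dt^2+g_\Sigma)\to(M,g),\qquad\text{and}\qquad\Phi^*k=s(t)\,dt^2.
\]
\end{theorem}
\begin{proof}
Let $T>0$ be maximal such that $\Phi$ is defined on $[0,T)\times\Sigma$, pulls the data back to the form \eqref{split}, and satisfies $\Phi^{-1}(\partial M)=[0,T)\times\partial\Sigma$. Suppose that $T<\infty$. By completeness, $\Phi$ extends smoothly to $t=T$, and \eqref{split} persists there. So $\Sigma_T=\Phi(T,\cdot)$ is a totally geodesic immersed MOTS, orthogonal to $\partial M$ along its boundary.

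No interior point of $\Sigma_T$ lies on $\partial M$. Otherwise, since $H_{\partial M}\geq0$, the strong maximum principle would give $\Sigma_T\subset\partial M$, contradicting orthogonality along $\partial\Sigma\neq\emptyset$. Thus $\Sigma_T$ is free boundary. It is homotopic to $\Sigma$ and has the same area and boundary length, so it satisfies the hypotheses of the local theorem. The splitting then extends past $T$, a contradiction.

The same argument applies for $t<0$. So $\Phi$ is a local isometry from a complete manifold to a connected one, with $\Phi^{-1}(\partial M)=\mathbb R\times\partial\Sigma$. Such a map lifts paths and is a covering.
\end{proof}

\section{Examples}\label{secex}
In the first three examples, $(\Sigma,h)$ is a compact surface with Gauss curvature $a$ and with nonempty boundary of geodesic curvature $b$, so that equality holds in \eqref{area}. We take $M=(-\zeta,\zeta)\times\Sigma$ with $\zeta$ small. For a metric $g=\varphi^2dt^2+h_t$ with minimal slices,
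\begin{equation}\label{warp}
\tfrac12R_g=K_{h_t}-\varphi^{-1}\Delta\varphi-\tfrac12|A|^2,\qquad H_{\partial M}=\kappa+\partial_\nu\log\varphi.
\end{equation}

\begin{example}[Area minimization and the MOTS condition]
Let $b\geq0$. The data $g=dt^2+(1-t^4)^2h$, $k=0$ satisfy \eqref{dec}. The slice $t=0$ is a stable minimal surface, but the data do not split. For $g=dt^2+h$ and $k=g$, the slices minimize area but are not MOTS. Here $\mu-|J|=a+3$, and \eqref{area} fails with this lower bound.
\end{example}

\begin{example}[The length hypothesis and the sign of $b$]
Let $b\neq0$. Choose a trace-free symmetric endomorphism $L$ of $T\Sigma$ with $Le=-2be$ for $e$ tangent to $\partial\Sigma$. Put $h_\delta=h(\exp(\delta L)\,\cdot,\cdot)$. This metric has the same area form as $h$, and its boundary line element is $e^{-b\delta}$ times that of $h$. Let
\[
c_\delta=b\,(1-e^{-b\delta})\frac{|\partial\Sigma|}{|\Sigma|}=b^2\frac{|\partial\Sigma|}{|\Sigma|}\,\delta+O(\delta^2).
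\]
By Gauss--Bonnet, the Neumann problem
\[
\Delta_{h_\delta}\phi_\delta=K_{h_\delta}-a-c_\delta,\qquad\partial_\nu\phi_\delta=b-\kappa_{h_\delta}
\]
has a solution with mean zero, and $\phi_\delta=O(\delta)$ in $C^1$.

Take $k=0$ and $g=e^{2\phi_\delta}dt^2+h_\delta$ with $\delta=t^4$. The slices are minimal, with $|A|=O(|t|^3)$. By \eqref{warp}, $H_{\partial M}=b$ and $\mu=a+c_{t^4}-O(t^6)$, so $\mu>a$ for $t\neq0$. Hence \eqref{dec} holds and the data do not split. The area form of $h$ calibrates the slice $t=0$, which is therefore area-minimizing.

For $b>0$ this shows that hypothesis (i) of Theorem \ref{main3} is needed, even when $k=0$. For $b<0$ the boundary is also length-minimizing, so the theorem does not extend to $b<0$.
\end{example}

\begin{example}[The boundary energy condition]\label{exwave}
Choose $\phi$ with $\Delta_h\phi=-2$, and put
\[
\varphi^2=1+t^4\phi,\qquad g=\varphi^2dt^2+h,\qquad k=-\varphi\nabla^2t.
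\]
On each slice $A=k_\Sigma=0$ and $W=d_\Sigma\log\varphi$. The Ricci identity gives $J=-\Ric(N,\cdot)+|W|^2N^\flat$, and $\Ric(N,\cdot)=-\varphi^{-1}\Delta\varphi\,N^\flat$. With \eqref{warp}, we get
\[
\mu=a+t^4\varphi^{-2},\qquad J=-t^4\varphi^{-2}N^\flat,\qquad H_{\partial M}-\omega(N)=b.
\]
Thus $\mu-|J|=a$. Every slice is an area-minimizing free boundary MOTS with length-minimizing boundary, and $\Pi(N,N)=0$ at $t=0$. But $J\neq0$ for $t\neq0$, so the data do not split. Hence $|\omega|$ in \eqref{dec} cannot be replaced by $\omega(N)$, with $N$ the normal of the leaves, even when all the leaves are MOTS.
\end{example}

\begin{example}[One-sided minimizers]\label{exsds}
Let $h$ be the metric of the unit hemisphere. Near $r=1$, consider
\[
g=dr^2+r^2h,\qquad k=p'(r)\,dr^2+r\,p(r)\,h,\qquad p(r)=-\sqrt{\tfrac13r^2+\tfrac2{3r}}.
\]
This is half of a flat slice of the extremal Schwarzschild--de Sitter spacetime. We have $\mu=r^{-2}(rp^2)'=1$, $J=0$, $H_{\partial M}=0$, and $\omega=0$. The hemispheres have $\theta_+=2(1+p)/r$, which has a double zero at $r=1$. So $\{r=1\}$ is a stable free boundary MOTS in the sense of \cite{ALY}. It has area $2\pi$ and minimizes area in $\{r\geq1\}$. However, $H=2$ and the data do not split.
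\end{example}

\appendix
\section{An Interpolation Inequality}
For completeness we prove the standard estimate used in Step 4.

\begin{lemma}\label{interp}
Let $\Xi$ be a smooth vector-valued function on a compact convex set $\Omega\subset\mathbb R^m$. Let $K\subset\Omega$ be a cube of side $r\leq1$, and let $z\in\Omega$ lie within distance $\ell r$ of $K$. For every $j\geq2$ there is a constant $C=C(m,j,\ell)$ such that
\[
|\Xi(z)|+r|\partial\Xi(z)|\leq C\Big(r^{-m}\int_K|\Xi|+r^j\|\Xi\|_{C^j(\Omega)}\Big).
\]
\end{lemma}
\begin{proof}
Let $p$ be the Taylor polynomial of $\Xi$ at $z$ of degree $j-1$. Then $|\Xi-p|\leq Cr^j\|\Xi\|_{C^j}$ on $K$. Rescale $K$ to the unit cube. All norms on the polynomials of degree less than $j$ are equivalent, so $|p(z)|+r|\partial p(z)|\leq Cr^{-m}\int_K|p|$. Since $p$ and $\Xi$ agree to first order at $z$, the lemma follows.
\end{proof}

\end{document}
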